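\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\ot{\otimes}
\def\bp{{\bf p}}
\def\bw{{\bf w}}
\def\op{\mbox{\tt (}}
\def\cl{\mbox{\tt )}}

\title{An elementary proof of colour separation\\ in the box-ball system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Takagi's theorem that a state of the coloured
box-ball system splits into a monochrome state and a conserved word.
Once the colours are extended periodically to the integers, one carrier acts
by reversing unpaired brackets and the other by shifting marks along a sorted
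list. Both preserve the lengths of longest increasing sequences, and this
leads quickly to their commutativity. The proof covers arbitrary box and
carrier capacities and uses no crystal theory or tableau theory.
\end{abstract}

\section{Introduction}\label{sec:1}

The box-ball system of Takahashi and Satsuma \cite{TS} has extensions in which
the balls are coloured and the boxes have various capacities. Their time
evolutions $T_\ell$ are produced by carriers that exchange balls with the
boxes according to an isomorphism of crystals \cite{FOY,HHIKTT}.
Takagi \cite{T1} introduced a further carrier, which he called the decoding
carrier. He proved that repeated runs of it turn any state into a monochrome
one, and that the word formed by the removed colours is conserved by every
$T_\ell$.

The difficulty in this theorem is a Yang--Baxter identity for two one-row
crystals and a one-column crystal. In \cite{T1} the identity is reduced to
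highest weight elements, the triple tensor product is decomposed by the
Littlewood--Richardson rule, and the components of multiplicity two are
treated by computation. The identity is also a case of a general theorem on
rectangular tableaux. That theorem has been obtained from the connectedness of
affine crystals \cite{AK}, from a generalized cyclage \cite{S}, and from a
birational lift to Grassmannians \cite{Fr}. A second derivation of the colour
separation \cite{T2} rests on the invariance of rigged configurations under
the crystal isomorphism.

In this paper we prove the theorem directly from the loading rules of the two
carriers. The only tool is the length of a longest increasing sequence.
No outside result enters the proof, and the basic system (all boxes of
capacity one) and the inhomogeneous system are treated by the same argument.

Several ingredients are known. The bracket rule below is that of Nakayashiki
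and Yamada \cite{NY}, in the form used for multiline queues \cite{MV}, and the
rule for the decoding carrier amounts to Schensted's column bumping on a
periodic alphabet. Insertion was applied to box-ball systems by Fukuda
\cite{F}. Lengths of increasing sequences form the max-plus representation of
the plactic monoid studied in \cite{C,I}. Recovering the factors from an
invariant matrix product is a standard route to Yang--Baxter identities
\cite{Y,Fr}. The closest work of this kind is on the periodic Pitman transform
\cite{CGS,E}. It concerns rows only, and contains counterparts of the first
half of Lemma \ref{lem:inv} and of Lemma \ref{lem:rec}. The last step, from the
local identity to the operators, is the usual argument for commuting transfer
matrices, as in \cite{FOY,T1}. What we have not found elsewhere is the
treatment of the column by shifted marks and the resulting proof of
Proposition \ref{prop:yb}.

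In section \ref{sec:2} we define the system and its carriers. The invariant is
introduced in section \ref{sec:3} and gives the Yang--Baxter identity in
section \ref{sec:4}. Section \ref{sec:5} contains the main theorem. In the
Appendix we check that our rules agree with the formulas of \cite{T1}.

\section{The coloured system and its two carriers}\label{sec:2}

Fix $n\ge2$. The letter $1$ stands for a vacancy and the letters $2,\ldots,n$
for balls. A {\em row} $x$ is a non-empty finite multiset of letters, and its
size $|x|$ is its capacity. A {\em column} is a set of two distinct letters.
We write $u_k$ for the empty box, that is, the row of $k$ ones, and we put
$u_\natural=\{1,2\}$. The sign $\ot$ merely separates the terms of a sequence.

We regard a row or a column also as a periodic multiset of integers, in which
the letter $\alpha$ contributes all the {\em elements} $\alpha+jn$
$(j\in\mathbb Z)$. For a row $x$, let $x_t$ be the multiplicity of the integer
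$t$, let $x[s,t]=x_s+\cdots+x_t$, and let $\nu_x(t)$ be the least element of
$x$ greater than $t$.

Given rows $x$ and $y$, write for each integer $t$, in increasing order, a
{\em block} of $y_t$ closing brackets followed by $x_t$ opening brackets. Pair
the brackets in the usual way, and call the unpaired ones {\em free}. Any
$|x|+|y|$ consecutive brackets include $|x|$ opening and $|y|$ closing ones.
So if $|x|\ge|y|$ each closing bracket finds its partner within one period,
and if $|x|\le|y|$ each opening bracket does. Thus all free brackets face the
same way.

\begin{definition}[Row rule]\label{def:row}
Reverse all the free brackets. The resulting word is the bracket word of two
rows $x^*,y^*$, and we put $R(x\ot y)=x^*\ot y^*$.
\end{definition}

No free bracket lies between two partners. Hence the blocks keep the form
$\cl\cdots\cl\,\op\cdots\op$, as the definition requires, and {\em the pairs
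are the same before and after the reversal}. It follows that $R^2={\rm Id}$,
$|x^*|=|y|$ and $|y^*|=|x|$.

\begin{definition}[Column rule]\label{def:col}
Given a column $c$ and a row $x$, list the elements of both in weakly
increasing order. Mark those of $c$, and put each marked entry last among the
entries equal to it. Now move every mark one place to the right. Let $c'$
consist of the newly marked entries and $x'$ of the others. We write
$c\ot x\mapsto x'\ot c'$.
\end{definition}

If $a_0<a_1$ are consecutive elements of $c$, the mark on $a_0$ moves to
\begin{equation}\label{eq:mark}
\min\bigl(a_1,\nu_x(a_0)\bigr),
\end{equation}
which is greater than $a_0$. Hence {\em each new mark stands first among the
entries equal to it}. In particular $c'$ is a column, and $|x'|=|x|$.
Both rules conserve the total number of each letter.

\begin{example}
Let $n=4$. One period of the word of $134\ot23$ is
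$\op_1\,\cl_2\,\cl_3\,\op_3\,\op_4$. Only $\op_3$ is free, so
$R(134\ot23)=14\ot233$. For the column $\{2,4\}$ and the row $134$, the list
$1\,\bar2\,3\,4\,\bar4$ becomes $\bar1\,2\,\bar3\,4\,4$, so
$\{2,4\}\ot134\mapsto244\ot\{1,3\}$.
\end{example}

A {\em path} $\bp=p_1\ot p_2\ot\cdots$ is a sequence of rows of arbitrary
capacities, all but finitely many of which are empty boxes. A carrier runs
along it from left to right by repeated use of one of the rules. At an empty
box the following happens.
\begin{enumerate}
\item[(a)] A row that contains balls unloads at least one. Indeed, the bracket
just before a run of closing brackets is paired, and it represents the largest
letter of the carrier.
\item[(b)] A column with letters $\alpha<\beta$ leaves as $\{1,\beta\}$. If
$\alpha=1$, neither the column nor the box changes.
\end{enumerate}
We can therefore define paths $T_\ell(\bp)$, $T_\natural(\bp)$ and a letter
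$b(\bp)\ge2$ by
\begin{align}
u_\ell\ot\bp_{\le L}&\mapsto T_\ell(\bp)_{\le L}\ot u_\ell,\label{eq:Tl}\\
u_\natural\ot\bp_{\le L}&\mapsto
T_\natural(\bp)_{\le L}\ot\{1,b(\bp)\}\label{eq:Tn}
\end{align}
for all large $L$, where $\bp_{\le L}=p_1\ot\cdots\ot p_L$. These are the time
evolution with a carrier of capacity $\ell$ and the decoding operator of
\cite{T1} (see the Appendix).

Call a path {\em monochrome} if it has no letter $\ge3$. When
$\tilde\bp=T_\natural^N(\bp)$ is monochrome we write, following \cite{T1},
\[
\bp=\tilde\bp\oplus\bw,\qquad \bw=w_1\ldots w_N,\qquad
w_i=b\bigl(T_\natural^{N-i}(\bp)\bigr).
\]
Our aim is to show that such an $N$ always exists, and that $T_\ell$ acts on
the first summand only.

\begin{example}
Let the capacities be $3,2,1,1,\ldots$. Three runs of the decoding carrier give
\[
\begin{array}{rcl@{\qquad}l}
\bp&=&134\ot23\ot1\ot1\ot1\ot\cdots & b=3\\
T_\natural(\bp)&=&114\ot23\ot2\ot1\ot1\ot\cdots & b=3\\
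T_\natural^2(\bp)&=&111\ot24\ot2\ot2\ot1\ot\cdots & b=4\\
T_\natural^3(\bp)&=&111\ot12\ot2\ot2\ot2\ot\cdots &
\end{array}
\]
and the word is $\bw=433$.
\end{example}

\section{Increasing sequences}\label{sec:3}

Let $V=v_1\ot\cdots\ot v_k$ be a sequence of rows and columns, and let
$s\le t$ be integers. Consider the weakly increasing sequences in the interval
$[s,t]$ formed by taking some elements of $v_k$, then some of $v_{k-1}$, and so
on down to $v_1$, with at most one element from each column. Let $G_V(s,t)$ be
their greatest length. Cutting such a sequence in two gives
\begin{equation}\label{eq:prod}
G_{U\ot V}(s,t)=\max_{s\le m\le t}\bigl(G_V(s,m)+G_U(m,t)\bigr).
\end{equation}

\begin{lemma}\label{lem:inv}
The function $G_V$ does not change when the row rule or the column rule is
applied to two adjacent factors of $V$.
\end{lemma}

\begin{proof}
By (\ref{eq:prod}) we may assume that $V$ has only these two factors.

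Let $V=x\ot y$ consist of two rows. The sequences in question are the subwords
$\cl\cdots\cl\,\op\cdots\op$ of the blocks $s,\ldots,t$. Call a pair
{\em inner} if both its brackets lie in these blocks. Each such subword misses
at least one bracket of every inner pair. The brackets that belong to no inner
pair lie outside all inner pairs, and the closing ones among them precede the
opening ones. Cut the word between these two groups, at a point outside all
inner pairs. Keep the closing brackets before the cut and the opening brackets
after it. This loses one bracket of each inner pair and nothing else, so
\begin{equation}\label{eq:pairs}
G_{x\ot y}(s,t)=x[s,t]+y[s,t]-\#\{\mbox{inner pairs}\}.
\end{equation}
The row rule preserves the right-hand side.

Next let $c\ot x\mapsto x'\ot c'$, and let $z_1\le\cdots\le z_r$ be the part of
the list lying in $[s,t]$. We may assume $r\ge1$. A sequence for $c\ot x$
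consists of unmarked entries followed by at most one marked entry. We can
always take all the unmarked entries. We can do better, by one, exactly when
$z_r$ is marked, because an unmarked $z_r$ is greater than every marked $z_i$.
Therefore
\[
G_{c\ot x}(s,t)=r-\#\{\mbox{old marks on }z_1,\ldots,z_{r-1}\}.
\]
For $x'\ot c'$ the marked entry is taken first, and new marks stand first among
equal entries. The same argument, read from the other end, gives
\[
G_{x'\ot c'}(s,t)=r-\#\{\mbox{new marks on }z_2,\ldots,z_r\}.
\]
The two numbers agree, since each mark has moved one place.
\end{proof}

\begin{lemma}\label{lem:rec}
If $x,y$ are rows with $|x|\ge|y|$ and $t\ge s+n$, then
\[
x_t=G_{x\ot y}(s,t)-G_{x\ot y}(s,t-1).
\]
\end{lemma}

\begin{proof}
We have $G_{x\ot y}(s,t)=\max_{s\le m\le t}(y[s,m]+x[m,t])$. For $m\ge s+n$,
replacing $m$ by $m-n$ adds $|x|-|y|\ge0$ to the term. So for both $t-1$ and
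$t$ we may restrict the maximum to $s\le m<s+n$. Each of these terms grows by
$x_t$ in passing from $t-1$ to $t$.
\end{proof}

\section{The Yang--Baxter identity}\label{sec:4}

We now send a column through two rows in succession.

\begin{proposition}\label{prop:yb}
If $c\ot x\ot y\mapsto x'\ot y'\ot d$, then
$c\ot R(x\ot y)\mapsto R(x'\ot y')\ot d$.
\end{proposition}

\begin{proof}
Since $R$ is an involution that exchanges the capacities, we may assume
$|x|\ge|y|$, and we may write
\[
c\ot R(x\ot y)\mapsto R(\hat x\ot\hat y)\ot\hat d,
\qquad |\hat x|=|x|,\quad|\hat y|=|y|.
\]

We first show that $\hat d=d$. Let $a_0<a_1<a_2$ be any three consecutive
elements of $c$. By (\ref{eq:mark}), applied twice, and the monotonicity of
$\nu_y$, the mark that starts on $a_0$ ends on
\[
\min\bigl(a_2,\ \nu_x(a_1),\ \nu_y(a_1),\ \nu_y(\nu_x(a_0))\bigr).
\]
Here $\min(\nu_x(a_1),\nu_y(a_1))$ is the first non-empty block after block
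$a_1$. The number $\nu_y(\nu_x(a_0))$ is the first block in which a pair lying
wholly after block $a_0$ closes. Neither is changed by $R$, so $\hat d=d$.

Lemma \ref{lem:inv} now gives
$G_{x'\ot y'\ot d}=G_{c\ot x\ot y}=G_{\hat x\ot\hat y\ot d}$.
Choose an element $s$ of $d$. It can be put in front of any weakly increasing
sequence in $[s,t]$, so $G_{V\ot d}(s,t)=1+G_V(s,t)$ for every $V$. Thus
\[
G_{x'\ot y'}(s,t)=G_{\hat x\ot\hat y}(s,t)\qquad\mbox{for all }t\ge s.
\]
By Lemma \ref{lem:rec} and periodicity, $x'=\hat x$. Conservation of letters
then gives $y'=\hat y$.
\end{proof}

\begin{example}
For $n=4$ we have
\begin{align*}
\{2,4\}\ot134\ot23&\mapsto244\ot33\ot\{1,2\},\\
\{2,4\}\ot14\ot233&\mapsto24\ot334\ot\{1,2\}.
\end{align*}
On each side, $R$ takes the rows of the first line to those of the second.
\end{example}

\section{Main theorem}\label{sec:5}

We begin with the removal of the colours.

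\begin{theorem}\label{th:remove}
For every path $\bp$, the path $T_\natural^N(\bp)$ is monochrome for all large
$N$. Moreover $T_\natural$ fixes every monochrome path, so $\tilde\bp$ does not
depend on $N$.
\end{theorem}

\begin{proof}
When $u_\natural$ passes a box with no letter $\ge3$, the outgoing column can
only be $\{1,2\}$, and so nothing changes. This proves the second assertion.

Each run of the carrier brings in a $2$ and takes out one ball. Hence only
finitely many runs take out a letter $\ge3$. Start after all of these, and
choose $L$ such that the boxes beyond the $L$th are empty. By (b), empty boxes
do not alter the larger letter of the column. So in every later run the column
leaves the $L$th box as $\{1,2\}$, and the boxes beyond it stay empty.

Let $m_i$ be the number of letters $\ge3$ in the $i$th box, and suppose that
the $m_i$ are not all zero. The column reaches the first box with $m_i>0$ as
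$u_\natural$. There the mark on $2$ moves to a letter $\ge3$, so this $m_i$
drops, while the earlier ones remain zero. Thus $(m_1,\ldots,m_L)$ decreases
lexicographically in each run, and it must reach zero.
\end{proof}

We can now prove the main theorem of \cite{T1}, for arbitrary box capacities.

\begin{theorem}\label{th:main}
For every path $\bp$ and every $\ell\ge1$,
\begin{equation}\label{eq:comm}
T_\natural T_\ell(\bp)=T_\ell T_\natural(\bp),\qquad b(T_\ell(\bp))=b(\bp).
\end{equation}
Consequently, if $\bp=\tilde\bp\oplus\bw$, then
\[
T_\ell(\bp)=T_\ell(\tilde\bp)\oplus\bw.
\]
\end{theorem}

\begin{proof}
Take $L$ large, and send $u_\natural$ through both sides of (\ref{eq:Tl}).
By (b), a column containing $1$ passes $u_\ell$ without effect, so
\begin{align*}
u_\natural\ot u_\ell\ot\bp_{\le L}
&\mapsto u_\ell\ot T_\natural(\bp)_{\le L}\ot\{1,b(\bp)\},\\
u_\natural\ot T_\ell(\bp)_{\le L}\ot u_\ell
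&\mapsto T_\natural T_\ell(\bp)_{\le L}\ot u_\ell\ot\{1,b(T_\ell(\bp))\}.
\end{align*}
On the left, the rows of the second line arise from those of the first by
applying $R$ at the positions $1,2,\ldots,L$ in turn. By Proposition
\ref{prop:yb}, used once for each position, the same holds on the right and
the two outgoing columns are equal. This is (\ref{eq:comm}).

Iterating, we get $T_\natural^N(T_\ell(\bp))=T_\ell(\tilde\bp)$, which is
monochrome by conservation of letters. We also get
$b(T_\natural^{N-i}T_\ell(\bp))=b(T_\ell T_\natural^{N-i}(\bp))=w_i$ for
$1\le i\le N$.
\end{proof}

\begin{remark}
The original evolution $T$ of the coloured system, defined by moving the balls
one at a time, agrees on any given path with $T_\ell$ for all large $\ell$
\cite{FOY,HHIKTT}. So the theorem includes
$T(\bp)=T(\tilde\bp)\oplus\bw$.
\end{remark}

\appendix
\section{Comparison with the crystal isomorphisms}\label{app:a}

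In \cite{T1} the operators are defined by (\ref{eq:Tl}) and (\ref{eq:Tn}), with
crystal isomorphisms in place of our rules. Section 6 of that paper lists these
isomorphisms explicitly. We check that they are the same maps. By conservation
of letters it is enough to compare one of the two outputs.

For two rows, the first output there has multiplicities $y_i+P_{i+1}-P_i$,
where
\[
P_i=\max_{i\le m<i+n}\bigl(y[i,m]-x[i,m-1]\bigr)=G_{x\ot y}(i,i+n-1)-|x|
\]
and $x[i,i-1]=0$. Let $q_i$ be the number of pairs that open before block $i$
and close in it or later. There are $\min(|x|,|y|)$ pairs per period, and none
spans more than a period. So (\ref{eq:pairs}) gives
$P_i=|y|-\min(|x|,|y|)+q_i$. Now $q_{i+1}-q_i$ is the number of paired opening
brackets in block $i$ minus the number of paired closing ones. Hence
$y_i+P_{i+1}-P_i$ counts the paired opening and the free closing brackets of
that block, and this is $x_i^*$.

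For a column with letters $\alpha<\beta$ and a row $x$, let $\lambda,\mu,\eta$
be the least letters of $x$ in the ranges $[1,\alpha]$, $(\alpha,\beta]$,
$(\beta,n]$, when they exist. Formula (\ref{eq:mark}) gives the following
outgoing columns.
\begin{center}
\begin{tabular}{clc}
case & letters that exist & outgoing column\\ \hline
(I) & $\lambda$ only & $\{\lambda,\beta\}$\\
(II) & $\lambda$ and $\mu$, but not $\eta$ & $\{\lambda,\mu\}$\\
(III) & $\mu$ only & $\{\alpha,\mu\}$\\
(IV) & $\mu$ and $\eta$ & $\{\mu,\eta\}$\\
(V) & $\eta$, but not $\mu$ & $\{\beta,\eta\}$
\end{tabular}
\end{center}
These are the five cases (I)--(V) of \cite{T1}. For a box of capacity one,
(I), (III) and (V) are the processes called $e$, $f$ and $g$ there.

\end{document}
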